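# Price versus Quantity Competition and the Number of Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Bertrand and Cournot competition under an arbitrary linear demand system. With at most six single-product firms, price competition always gives weakly higher consumer surplus and total surplus. With seven firms each ranking can fail, and the ranking of total surplus can fail even for gross substitutes. If firms may sell several products, both rankings hold for up to four firms and can fail for five. We also characterize the pairs of welfare outcomes that the two modes of competition can generate. Quantity competition raises total surplus by at most one eighth, and this bound is sharp.

## 1 Introduction

Any model of oligopoly must say whether firms choose prices or quantities, and the choice is widely believed to have a clear welfare consequence. In a differentiated duopoly with linear demand, Singh and Vives (1984) prove that price competition gives higher consumer surplus and higher total surplus, for substitutes and complements alike. Linear demand is now also applied to large networks of products, in which some pairs are close substitutes and others are complements (Pellegrino, 2025).

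Beyond duopoly, however, the argument of Singh and Vives breaks down. Häckner (2000) shows that some prices can be higher under price competition, and he leaves open which mode is more efficient. Hsu and Wang (2005) answer this question when all pairs of goods are equally substitutable. For general linear demand, Amir and Jin (2001) rank markup ratios and weighted averages of outputs and prices. These comparisons do not determine welfare.

This paper settles the welfare comparison for general linear demand. The answer depends on the number of firms. Price competition dominates in every market with at most six single-product firms, and it need not dominate with seven. For multiproduct firms the corresponding numbers are four and five, however many products there are.

Specifically, we measure changes in output in the norm defined by the demand system. Switching from price to quantity competition creates a welfare loss equal to half the squared distance between the two outcomes. This loss can be offset if firms with high markups expand. A projection argument shows that no firm can offset more than a quarter of it, which gives the number four. With single-product firms, two further firms are needed to create the loss, which gives the number six.

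We then ask how large a reversal can be. A single inequality describes all attainable combinations of consumer surplus and profit under the two modes. It implies that Cournot total surplus is at most $9/8$ of Bertrand total surplus. No finite bound holds for consumer surplus.

**Related literature.** Our method comes from Li and Zhou (2025), who analyze a regulated monopolist through projections in the norm of the demand matrix. Section 3.4 explains what we take from them.

The closest results give sufficient conditions on demand. Vives (1985) shows that Bertrand prices are lower for substitutes under regularity conditions. For linear demand, Jin (1997) ranks consumer surplus when the price game is supermodular, and total surplus when the quantity game is supermodular. Hsu and Wang (2005) allow any number of firms but only one substitution parameter. Our rankings place no restriction on signs or symmetry across firms, and they cover multiproduct firms. Farahat and Perakis (2011) obtain conditions on the number of firms for a ranking of profits. To our knowledge, neither our thresholds nor our bounds were known.

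Our counterexamples work through the composition of output. That weaker competition can improve this composition is known from Lahiri and Ono (1988) and Chang, Lin and Lin (2012). Chang and Peng (2012) compare Cournot and Bertrand from this viewpoint. We have not been able to consult their paper, so we claim no priority for the mere possibility of a reversal. Other reversals rely on features absent here, such as cost-reducing investment (Qiu, 1997). We also use the duality between the two games, due to Sonnenschein (1968) and Singh and Vives (1984).

Section 2 sets up the model. Section 3 derives the thresholds, Section 4 bounds the size of reversals, and Section 5 concludes. Proofs are in the Appendix.

## 2 Model

There are $m$ products and $n$ firms. Firm $i$ owns a nonempty set $N_i$ of products, and these sets partition the products. Subscript $i$ denotes a firm's block of a vector or matrix, and subscripts $k,l$ denote products. A representative consumer has quasilinear preferences with gross utility
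$$U(q)=a^Tq-\tfrac12 q^TMq .$$

**Assumption 1.** The matrix $M$ is symmetric and positive definite.

Inverse demand is $p=a-Mq$, and demand is $q=H(a-p)$ with $H=M^{-1}$. The goods are *gross substitutes* if $H_{kl}\le0$ for all $k\ne l$. They are *complements* if $M_{kl}\le 0$ for all $k\neq l$. We assume neither.

Marginal costs are a constant vector $c$. Write $\alpha=a-c$, so that markups are $\mu=p-c=\alpha-Mq$. A *market* consists of $M$, $\alpha$ and the ownership sets.

Firms move simultaneously and choose either quantities (Cournot) or prices (Bertrand). In both games a firm's profit is strictly concave in its own choice. The first-order conditions are $\mu=D^Cq$ and $\mu=D^Bq$ respectively, where $D^C$ and $D^B$ are block diagonal with
$$D^C_i=M_{ii},\qquad D^B_i=(H_{ii})^{-1}.$$
Hence the unique Bertrand and Cournot outputs are
$$x=(M+D^B)^{-1}\alpha,\qquad y=(M+D^C)^{-1}\alpha. \tag{1}$$

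A market is *regular* if all entries of $x$ and $y$ are positive. Our inequalities hold for (1) whatever its signs, and our counterexamples are regular. Linear demand is taken to hold at all prices, a convention discussed in Section 3.3.

Let $\|q\|_M^2=q^TMq$. Consumer surplus and industry profit are
$$V^B=\tfrac12\|x\|_M^2,\quad \Pi^B=x^TD^Bx,\qquad V^C=\tfrac12\|y\|_M^2,\quad \Pi^C=y^TD^Cy. \tag{2}$$
For $\kappa\in[0,1]$, let $W_\kappa=V+\kappa\Pi$. Thus $W_0$ is consumer surplus and $W:=W_1$ is total surplus.

## 3 The Ranking of Price and Quantity Competition

We first express the difference between the two games as a projection. Sections 3.1 and 3.2 then treat multiproduct and single-product firms.

**Lemma 1.** For every firm $i$ and every vector $v$ of its outputs,
$$v^TD_i^Cv=\|(v,0)\|_M^2,\qquad v^TD^B_iv=\min_{q_{-i}}\|(v,q_{-i})\|_M^2. \tag{3}$$
In particular, $D^C-D^B$ is positive semidefinite.

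This standard fact has a useful geometric form. Represent the products by vectors $u_k$ with $\langle u_k,u_l\rangle=M_{kl}$. For $k\in N_i$, write
$$u_k=w_k+z_k,$$
where $z_k$ is the orthogonal projection of $u_k$ onto the span of the products of firm $i$'s rivals. Then $D_i^C$ is the Gram matrix of the firm's vectors $u_k$, and $D^B_i$ is the Gram matrix of its residuals $w_k$. A price setter has market power only over the part of its products that rivals cannot reproduce.

**Lemma 2.** Let $\Delta=x-y$ and $\kappa\in[0,1]$. Then
$$2(W^B_\kappa-W^C_\kappa)=\|\Delta\|_M^2+\sum_{i=1}^n\Phi_i, \tag{4}$$
where $\Phi_i=2(1-\kappa)\,y_i^T(M\Delta)_i+2\kappa\, x_i^TD_i^B\Delta_i$. Moreover, for every firm,
$$\Phi_i\ \ge\ -\frac{(2\kappa-1)^2}{4}\Big(\|\Delta\|_M^2-\Delta_i^TD_i^B\Delta_i\Big). \tag{5}$$

Consider total surplus. The first term in (4) is the Harberger triangle between the two outcomes. The term $\Phi_i$ values the firm's change in output at its Bertrand markups, so it can be negative when the firm produces more under Cournot. A firm gains much demand from its rivals only if its products are closely related to theirs. But then quantity competition also raises its own markups, which restrains its expansion. Inequality (5) gives the net effect.

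### 3.1 Multiproduct firms

**Theorem 1.** Fix $n$ and $\kappa\in[0,1]$.

(i) If $n(2\kappa-1)^2\le4$, then $W_\kappa^B\ge W_\kappa^C$ in every market with $n$ firms. The inequality is strict unless $x=y$.

(ii) If $n(2\kappa-1)^2>4$, then $W^C_\kappa>W_\kappa^B$ in some regular market with $n$ firms, each selling at most two products.

For both consumer surplus and total surplus, the condition is $n\le4$. The only weight that gives a ranking for every $n$ is $\kappa=1/2$. Since $2W_{1/2}=\alpha^Tq$ in either equilibrium, that case compares weighted average outputs, in the spirit of Amir and Jin (2001).

### 3.2 Single-product firms

In the counterexample of Theorem 1, a firm can contract one product and expand another. A single-product firm cannot do both, and this raises the threshold by exactly two.

**Theorem 2.** Suppose that every firm sells one product.

(i) If $n\le6$, then $V^B\ge V^C$ and $W^B\ge W^C$. Both inequalities are strict unless $x=y$.

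(ii) For every $n\ge7$, there is a regular market of gross substitutes with $W^C>W^B$. There is also a regular market of complements with $V^C>V^B$. In both markets, $\alpha$ and the efficient output $H\alpha$ are strictly positive.

Part (ii) shows that each of the two conditions of Jin (1997) protects only one of the two welfare measures. The following market is the basis of its proof.

**Example 1.** Costs are zero and $Q$ denotes total output. Two firms sell a generic good at the price $110-Q$. Five firms sell niche goods at the prices $200-Q-5q_k$. The equilibria are as follows.

| | Bertrand | Cournot |
|---|---|---|
| Output of each generic firm | 32.5 | 20 |
| Generic price | 0 | 20 |
| Output of each niche firm | 9 | 10 |
| Niche price | 45 | 60 |
| Consumer surplus | 7062.5 | 5300 |
| Profit | 2025 | 3800 |
| Total surplus | 9087.5 | 9100 |

Every price is higher under Cournot, and yet total surplus is higher too. The rise in the generic price moves demand to the niche goods, which were undersupplied. Differentiating the two generic products slightly restores Assumption 1 and preserves the reversal.

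### 3.3 Remarks and discussion

**Convex costs.** The ranking of total surplus in Theorem 2(i) remains valid for arbitrary differentiable convex costs, at any interior equilibria of the two games. Step 4 of Appendix A.5 gives the proof.

**Nonnegative demand.** Suppose the consumer must choose $q\ge0$. Theorems 1(i) and 2(i) use only first-order conditions, so they apply to any equilibria in which all products are sold.

The gross-substitutes equilibrium of Theorem 2(ii) also survives. Constrained demand equals $H(a-\tilde p)$, where $\tilde p\le p$ and $\tilde p_k=p_k$ for each product sold. Since $H_{kl}\le0$ for $k\neq l$, a deviating firm with positive sales sells no more than under linear demand. For the counterexamples that involve complements, we claim equilibrium only in the linear model.

### 3.4 Relationship to Li and Zhou (2025)

Li and Zhou study one seller facing $M=I-\delta G$, where $G$ is a network of spillovers. They write the profit lost to regulation as a squared distance in the norm of the demand matrix, so the regulated price is a projection. They compare surplus with profit by diagonalizing two quadratic forms together. Their sharpest results arise as $M$ becomes singular.

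We use the same three steps for a comparison they do not make. Welfare losses are again squared distances, but we project onto the span of a firm's rivals, with a different projection for each firm. We diagonalize $D^B$ and $D^C$ firm by firm, and Bessel's inequality links the resulting coordinates to the common distance $\|\Delta\|_M$. Singular limits supply the counterexamples.

## 4 The Size of Welfare Reversals

We now allow any number of firms. Represent the two equilibria by the points
$$S^B=\big(\sqrt{2V^B},\sqrt{\Pi^B}\big),\qquad S^C=\big(\sqrt{2V^C},\sqrt{\Pi^C}\big).$$

**Theorem 3.**

(i) In every market,
$$\|S^C\|^2\le\langle S^B,S^C\rangle. \tag{6}$$

(ii) Every pair of points in $\mathbb R^2_+$ that satisfies (6) is a limit of pairs $(S^B,S^C)$ from regular markets with single-product firms.

Inequality (6) says that the Cournot point lies in the disc whose diameter joins the origin to the Bertrand point. By part (ii), there is no further restriction up to closure. In particular, quantity competition never raises both consumer surplus and profit.

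**Proposition 1.** For every $\kappa\in(0,1]$ and every market,
$$W_\kappa^C\le\frac{(1+2\kappa)^2}{8\kappa}\,W_\kappa^B .$$
The constant is best possible among regular markets with single-product firms. In particular, the sharp bound on $W^C/W^B$ is $9/8$, while $V^C/V^B$ is unbounded.

The constant is the Kantorovich constant of the weights $1$ and $2\kappa$. The upper bound also covers exclusion and limit pricing.

**Proposition 2.** Suppose that every firm sells one product and that quantities must be nonnegative. Then (6) and the inequality of Proposition 1 hold for any pure-strategy equilibria of the two games, even if some firms sell nothing.

## 5 Conclusion

Under linear demand, the welfare ranking of Singh and Vives extends to six single-product firms and to four multiproduct firms, and no further. With more firms, quantity competition can improve the composition of output enough to raise total surplus, but by at most one eighth.

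Several questions remain. Our markets approaching $9/8$ have many firms and contain complements. We have not determined the largest ratio for a fixed number of firms above the thresholds, or for gross substitutes. We have also not determined the thresholds when some products go unsold.

## Appendix A: Proofs

### A.1 Proof of Lemma 1

The first identity is the definition of $D_i^C$. The minimum in the second is the quadratic form of the Schur complement $M_{ii}-M_{i,-i}M_{-i,-i}^{-1}M_{-i,i}$. By block inversion, this matrix equals $(H_{ii})^{-1}$. ∎

### A.2 Proof of Lemma 2

**Step 1: the identity.** Let $\gamma=\|\Delta\|_M^2$. Since $x=y+\Delta$,
$$2(V^B-V^C)=\gamma+2y^TM\Delta .$$
Total surplus is $\alpha^Tq-\frac12q^TMq$, and its gradient at $x$ is $D^Bx$. Expanding around $x$ gives
$$2(W^B-W^C)=\gamma+2x^TD^B\Delta .$$
As $W_\kappa=(1-\kappa)V+\kappa W$, identity (4) follows.

**Step 2: diagonalization.** Choose invertible matrices $T_i$ such that $T_i^TD_i^CT_i=I$ and $T_i^TD_i^BT_i$ is diagonal. Let $T$ be block diagonal with these blocks, and replace $(M,\alpha)$ by $(T^TMT,T^T\alpha)$. This replaces $D^B,D^C$ by $T^TD^BT,T^TD^CT$ and $x,y$ by $T^{-1}x,T^{-1}y$. All terms in (2), (4) and (5) are unchanged.

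We may therefore assume $D^C=I$ and $D^B=\operatorname{diag}(e_k)$. By Lemma 1, $0<e_k\le1$. Put
$$f_k=1-e_k,\qquad t_k=\Delta_k,\qquad s_k=(M\Delta)_k .$$
Equation (1) gives $s_k=y_k-e_kx_k$. Hence
$$f_kx_k=s_k+t_k,\qquad f_ky_k=s_k+e_kt_k. \tag{A.1}$$

**Step 3: Bessel's inequality.** Let $g=\sum_kt_ku_k$, so that $\|g\|^2=\gamma$ and $s_k=\langle u_k,g\rangle$. Fix firm $i$. Its vectors $w_k$ have Gram matrix $\operatorname{diag}(e_k)$, and its vectors $z_k$ have Gram matrix $\operatorname{diag}(f_k)$. The two families are orthogonal to each other.

Since $w_k$ is orthogonal to all rival products, $\langle w_k,g\rangle=e_kt_k$. Define $\ell_k=\langle z_k,g\rangle/\sqrt{f_k}$, with $\ell_k=0$ if $f_k=0$. Then
$$s_k=e_kt_k+\sqrt{f_k}\,\ell_k,\qquad \sum_{k\in N_i}\big(e_kt_k^2+\ell_k^2\big)\le\gamma, \tag{A.2}$$
where the inequality is Bessel's.

**Step 4: one product at a time.** We have $\Phi_i=\sum_{k\in N_i}\phi_k$, where
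$$\phi_k=2(1-\kappa)y_ks_k+2\kappa e_kx_kt_k.$$
If $f_k=0$, then (A.1) gives $s_k=-t_k$ and (A.2) gives $s_k=t_k$. So $s_k=t_k=\phi_k=0$.

If $f_k>0$, we drop the subscript and substitute (A.1) and then (A.2):
$$\begin{aligned}
\phi&=\frac2f\Big[(1-\kappa)s^2+est+\kappa et^2\Big]\\
&=\frac2f\Big[e(2e+\kappa f)t^2+(3-2\kappa)e\sqrt f\,t\ell+(1-\kappa)f\ell^2\Big].
\end{aligned}$$
Minimizing the last expression over $t$ yields
$$\phi\ \ge\ 2\ell^2\Big[1-\kappa-\frac{(3-2\kappa)^2e}{4(2e+\kappa f)}\Big]. \tag{A.3}$$
Since $e/(2e+\kappa f)\le\frac12$, we obtain
$$\phi\ge2\ell^2\Big[1-\kappa-\frac{(3-2\kappa)^2}8\Big]=-\frac{(2\kappa-1)^2}4\,\ell^2 .$$
Summing over $k\in N_i$ and using (A.2) proves (5). ∎

### A.3 Singular markets

Our examples are simplest when the product vectors are linearly dependent. Take any vectors $u_k$, with Gram matrix $M$, and any ownership sets. Define $D^C$ and $D^B$ by (3), that is, as the Gram matrices of each firm's vectors and residuals. Call $(x,y)$ an *outcome* if both vectors are strictly positive and
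$$(M+D^B)x=(M+D^C)y.$$
Define its surpluses by (2).

**Lemma A.1.** Suppose that $(x,y)$ is an outcome and $D^C-D^B$ is invertible. For small $\eta>0$, there is a regular market with matrix $M_\eta=M+\eta I$ and the same ownership. As $\eta\to0$, its equilibrium outputs and surpluses converge to those of $(x,y)$.

*Proof.* Clearly $D^C_\eta\to D^C$. By (3),
$$v^TD^B_{\eta,i}v=\min_{q_{-i}}\big\{\|(v,q_{-i})\|_M^2+\eta\|(v,q_{-i})\|^2\big\}.$$
This decreases to $v^TD^B_iv$ as $\eta\downarrow0$, so $D^B_\eta\to D^B$.

With $\Delta=x-y$, the outcome equation is equivalent to
$$(D^C-D^B)y=(M+D^B)\Delta. \tag{A.4}$$
Keep $\Delta$ fixed and let $y_\eta$ solve (A.4) for the perturbed matrices. Set $x_\eta=y_\eta+\Delta$ and $\alpha_\eta=(M_\eta+D_\eta^C)y_\eta$. Then (1) holds and $(x_\eta,y_\eta)\to(x,y)$. ∎

By continuity, identity (4) also holds for such outcomes.

Two constructions below use the same four *core products*. For orthonormal vectors $b_0,b_1$ and $\theta\in(0,1)$, these are
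$$u_1=u_2=\theta b_0+\sqrt{1-\theta^2}\,b_1,\qquad u_3=u_4=\theta b_0-\sqrt{1-\theta^2}\,b_1 .$$
They belong to four different firms. Hence the rivals of any firm span both $b_0$ and $b_1$, and each core product has zero residual. Producing $1/(4\theta)$ of each core product yields the vector $b_0$.

### A.4 Proof of Theorem 1

**Part (i).** By Lemma 2,
$$2(W_\kappa^B-W_\kappa^C)\ge\Big(1-\frac{n(2\kappa-1)^2}{4}\Big)\|\Delta\|_M^2+\frac{(2\kappa-1)^2}{4}\,\Delta^TD^B\Delta .$$
Both terms are nonnegative. If $\Delta\ne0$, the first is positive when $\kappa=1/2$ and the second is positive otherwise.

**Part (ii).** The hypothesis implies $n\ge5$ and $\kappa\ne1/2$. Let $\sigma$ be the sign of $2\kappa-1$, and let $\tau=-(3-2\kappa)/4<0$. Take orthonormal vectors $b_0,b_1,h_1,\dots,h_n$ and a small $\theta>0$.

Each firm $i$ owns a *niche product* $h_i+\sigma\theta b_0$, whose residual is $h_i$. Firms $1,\dots,4$ also own one core product each. Listing the core product first, we have for $i\le4$
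$$D^B_i=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad D_i^C-D^B_i=\begin{pmatrix}1&\sigma\theta^2\\ \sigma\theta^2&\theta^2\end{pmatrix}.$$
For $i\ge5$, we have $D_i^B=1$ and $D^C_i-D_i^B=\theta^2$. Thus $D^C-D^B$ is invertible.

Let $\Delta$ equal $1/(4\theta)$ on core products and $\sigma\theta\tau$ on niche products. Put $\Gamma=1+n\theta^2\tau$. Then
$$\sum_k\Delta_ku_k=\Gamma b_0+\sigma\theta\tau\sum_ih_i .$$
So $M\Delta$ equals $\theta\Gamma$ on core products and $\sigma\theta(\Gamma+\tau)$ on niche products. The solution of (A.4) is
$$y_{\rm core}=\frac{-2\theta\tau}{1-\theta^2},\qquad
y_{{\rm niche},i}=\begin{cases}\dfrac\sigma\theta\Big(\Gamma+\dfrac{2\tau}{1-\theta^2}\Big),& i\le4,\\[2ex] \dfrac\sigma\theta\,(\Gamma+2\tau),& i\ge5.\end{cases}$$
Since $1+2\tau=(2\kappa-1)/2$, both $y$ and $x=y+\Delta$ are positive for small $\theta$.

As $\theta\to0$,
$$\|\Delta\|_M^2\to1,\qquad y^TM\Delta\to n(1+2\tau)(1+\tau),\qquad x^TD^B\Delta\to n(1+2\tau)\tau .$$
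Hence, by (4),
$$2(W^B_\kappa-W_\kappa^C)\to1+2n(1+2\tau)(1-\kappa+\tau)=1-\frac{n(2\kappa-1)^2}{4}<0 .$$
Fix a small $\theta$ and apply Lemma A.1. ∎

### A.5 Proof of Theorem 2

**Step 1: total surplus for $n\le6$.** Use the normalization and notation of Appendix A.2 with $\kappa=1$. Thus $M_{kk}=1$ and $H_{kk}=1/e_k$. Suppose $\Delta\neq0$, and put
$$r_k=f_k/e_k=H_{kk}-1 .$$
If $r_k=0$, then $t_k=\phi_k=0$. Otherwise
$$\phi_k=\frac2{r_k}\,t_k(t_k+s_k). \tag{A.5}$$
We must show that $\gamma+\sum_k\phi_k>0$. This expression is homogeneous of degree two in $\Delta$, so we may take $\gamma=1$. Then (A.2) and (A.3) give
$$\phi_k\ge-\frac1{2(2+r_k)}. \tag{A.6}$$

Let $K=\{k:s_kt_k<0\}$. For $k\notin K$, we have $\phi_k\ge0$. For $k\in K$, we have $r_k>0$ and so $\phi_k>-1/4$. The claim follows if $|K|\le4$.

Suppose $|K|\ge5$. Since $\sum_ks_kt_k=\gamma=1$, some product lies outside $K$. So $n=6$, and we may label the products so that $K=\{2,\dots,6\}$. It follows that $s_1t_1>1$. Also $|s_1|=|\langle u_1,g\rangle|\le1$, which gives $t_1^2>1$. Hence $r_1>0$ and $\phi_1>4/r_1$.

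Let $R=\sum_{k\ge2}r_k$. By (A.6),
$$4\Big(1+\sum_k\phi_k\Big)>\frac{16}{r_1}-1+\sum_{k\ge2}\frac{r_k}{2+r_k}\ \ge\ \frac{16}{r_1}-\frac2{2+R}. \tag{A.7}$$

It remains to bound $r_1$. The identity $(HM)_{11}=1$ gives $r_1=-\sum_{k\ge2}H_{1k}M_{k1}$. For $k\ge2$, positive definiteness of $H$ and the orthogonality of $w_k$ to $u_1$ give
$$|H_{1k}|\le\sqrt{(1+r_1)/e_k},\qquad |M_{k1}|=|\langle z_k,u_1\rangle|\le\sqrt{f_k}.$$
Thus $r_1\le\sqrt{1+r_1}\sum_{k\ge2}\sqrt{r_k}$. By the Cauchy–Schwarz inequality,
$$r_1-1\le\frac{r_1^2}{1+r_1}\le5R .$$
Therefore $16/r_1\ge16/(1+5R)>2/(2+R)$, and the right side of (A.7) is positive.

**Step 2: consumer surplus for $n\le6$.** Define the *dual market* by $M'=H$ and $\alpha'=H\alpha$. Its Cournot and Bertrand matrices are $(D^B)^{-1}$ and $(D^C)^{-1}$, respectively. Let $\mu^B=D^Bx$ and $\mu^C=D^Cy$ be the original equilibrium markups. Then
$$\big(H+(D^B)^{-1}\big)\mu^B=H(\alpha-Mx)+x=\alpha' .$$
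So the dual Cournot output is $\mu^B$. Likewise, the dual Bertrand output is $\mu^C$.

Dual total surplus at the output $\mu=\alpha-Mq$ is
$$\alpha^TH\mu-\tfrac12\mu^TH\mu=\tfrac12\alpha^TH\alpha-\tfrac12\|q\|_M^2 .$$
Consequently
$$W'^B-W'^C=V^B-V^C. \tag{A.8}$$
Moreover, $\mu^B=\mu^C$ if and only if $x=y$. Applying Step 1 to the dual market completes part (i).

**Step 3: counterexamples.** Let $J$ denote the all-ones matrix. In Example 1, the generic products are $b_0$ and the niche products are $b_0+\sqrt5\,h_k$, for orthonormal vectors $b_0,h_3,\dots,h_7$. Thus
$$M=J+\operatorname{diag}(0,0,5,5,5,5,5),\qquad D^B=\operatorname{diag}(0,0,5,5,5,5,5),\qquad D^C=D^B+I .$$
The tabulated outputs satisfy
$$(M+D^B)x=(M+D^C)y=(110,110,200,200,200,200,200)^T,$$
and $W^C-W^B=12.5$. Lemma A.1 gives regular markets with $W^C>W^B$ and $\alpha_\eta$ strictly positive.

In these markets $M_\eta=J+\Lambda$, with $\Lambda$ diagonal and positive. Hence
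$$H_\eta=\Lambda^{-1}-\frac{\Lambda^{-1}J\Lambda^{-1}}{1+\operatorname{tr}\Lambda^{-1}}$$
has negative off-diagonal entries, and the goods are gross substitutes.

By symmetry, $H_\eta\alpha_\eta$ takes one value $q_1$ on generic goods and one value $q_2$ on niche goods. The equations for these values converge to the nonsingular system
$$2q_1+5q_2=110,\qquad 2q_1+10q_2=200 .$$
Its solution is $(10,18)$, so $H_\eta\alpha_\eta$ is positive for small $\eta$.

Now take the dual of this market. Its goods are complements. It is regular because its outputs are the positive markups $\mu^B,\mu^C$. Duality exchanges $\alpha$ and $H\alpha$, so both remain positive. The dual of the dual is the original market, so (A.8) gives $V'^C>V'^B$.

For $n>7$, add independent monopolists with $\alpha_k>0$. They behave identically in the two games. This proves part (ii).

**Step 4: convex costs.** Let firm $k$ have a differentiable convex cost $C_k$, and let $x,y$ be interior equilibria. Write $C_k'(x_k)-C_k'(y_k)=\lambda_kt_k$ with $\lambda_k\ge0$. The first-order conditions now give
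$$f_kx_k=s_k+(1+\lambda_k)t_k,$$
while (A.2) is unchanged.

If $f_k=0$, then again $t_k=0$. Otherwise $2e_kx_kt_k$ is at least the right side of (A.5). Convexity gives $C_k(x_k)-C_k(y_k)\le C_k'(x_k)t_k$, so
$$2(W^B-W^C)\ge\gamma+2\sum_ke_kx_kt_k .$$
Step 1 used only (A.2), (A.5) and the fact that $t_k=0$ when $f_k=0$. It therefore shows that the right side is positive whenever $\Delta\ne0$. ∎

### A.6 Proof of Theorem 3

**Part (i).** By (1), the Cauchy–Schwarz inequality and Lemma 1,
$$2V^C+\Pi^C=y^T\alpha=y^TMx+y^TD^Bx\le2\sqrt{V^BV^C}+\sqrt{\Pi^B\Pi^C}. \tag{A.9}$$
This is (6).

**Part (ii).** Let $\mathcal S$ be the closure of the set of pairs generated by regular markets with single-product firms. We first treat the boundary of the disc.

Fix $X,P,\beta>0$ with $X\ne\beta P$, and let $\sigma$ be the sign of $X-\beta P$. For a large integer $N$, put $\theta=1/N$ and $\rho=N^{-1/2}$. Choose vectors $h_1,\dots,h_N$, orthogonal to $b_0$ and $b_1$, with Gram matrix $I-(1-\rho)J/N$. The inverse of this matrix is $I+(\rho^{-1}-1)J/N$.

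The market has the four core products and $N$ niche products $h_j+\sigma\beta b_0/\sqrt N$, each with its own firm. A core firm has slope $0$ in $D^B$ and slope $1$ in $D^C$. A niche firm has slopes
$$d^B=\Big(1+\frac{\rho^{-1}-1}N\Big)^{-1}<d^C=1+\frac{\beta^2-1+\rho}N .$$
Both tend to $1$ as $N\to\infty$. In particular, $D^C-D^B$ is invertible.

Let $\alpha$ equal $\sigma\theta X$ on core products and $(\beta X+P)/\sqrt N$ on niche products. Consider outputs equal to $Z/(4\theta)$ on core products and $Y/\sqrt N$ on niche products. The first-order conditions become
$$\sigma X=(1+L)Z+\sigma\beta Y,\qquad \beta X+P=\sigma\beta Z+(\beta^2+\rho+d)Y .$$
Here $(L,d)=(0,d^B)$ under Bertrand and $(L,d)=(1/(4\theta^2),d^C)$ under Cournot. The surpluses are
$$2V=(Z+\sigma\beta Y)^2+\rho Y^2,\qquad \Pi=LZ^2+dY^2 .$$

Let $N\to\infty$. Under Bertrand, $Y\to P$ and $Z\to|X-\beta P|$, so $S^B\to(X,P)$. Under Cournot,
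$$Y\to\frac{\beta X+P}{1+\beta^2},\qquad(1+L)Z\to\frac{|X-\beta P|}{1+\beta^2}.$$
Hence $Z\to0$, $LZ^2\to0$, and
$$S^C\to\frac{\beta X+P}{1+\beta^2}\,(\beta,1).$$
This limit is the orthogonal projection of $(X,P)$ onto the ray through $(\beta,1)$. All outputs are positive for large $N$, so Lemma A.1 places the limiting pair in $\mathcal S$.

Since $\mathcal S$ is closed, it contains every pair in which $S^C$ is the projection of $S^B\in\mathbb R_+^2$ onto a ray in $\mathbb R^2_+$. These include all pairs with $S^C\ne0$ and equality in (6). They also include $((X,0),0)$ and $((0,P),0)$.

Placing two independent markets side by side adds their values of $V^B,\Pi^B,V^C,\Pi^C$. Therefore $(S,0)\in\mathcal S$ for every $S\in\mathbb R_+^2$.

Finally, let $(S^B,S^C)$ satisfy (6) with $S^C\ne0$, and put $\lambda=\|S^C\|^2/\langle S^B,S^C\rangle\in(0,1]$. The pair $(\lambda S^B,S^C)$ satisfies (6) with equality. Combining it with $(\sqrt{1-\lambda^2}\,S^B,0)$ gives $(S^B,S^C)$. ∎

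### A.7 Proof of Proposition 1

Write $\omega=2\kappa$, $S^B=(X,P)$ and $S^C=(X',P')$. By (6),
$$\begin{aligned}
2W^C_\kappa=X'^2+\omega P'^2&\le(1+\omega)(XX'+PP')-\omega X'^2-P'^2\\
&\le\frac{(1+\omega)^2}{4\omega}\,(X^2+\omega P^2)=\frac{(1+2\kappa)^2}{8\kappa}\cdot2W_\kappa^B .
\end{aligned}$$
The second inequality follows by maximizing over $X'$ and $P'$.

The pair $S^B=(\omega,1)$, $S^C=\frac{1+\omega}2(1,1)$ satisfies (6) and attains the bound. The pair $S^B=(0,2)$, $S^C=(1,1)$ satisfies (6) and has $V^B=0<V^C$. Theorem 3(ii) gives the remaining claims. ∎

### A.8 Proof of Proposition 2

Let $p$ be a Bertrand equilibrium with outputs $x\ge0$, and let $\mu=\alpha-Mx$. If $x_k>0$, then $\mu_k=p_k-c_k$. In that case $\mu_k\ge0$, because pricing at cost earns zero. We claim that $\mu_k\le M_{kk}x_k$ for every $k$.

Define
$$\psi(q_k)=\max_{q_{-k}\ge0}\big\{U(q_k,q_{-k})-p_{-k}^Tq_{-k}\big\}.$$
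The function $\psi$ is strictly concave. Also, $\psi(q_k)+\frac12M_{kk}q_k^2$ is convex, being a maximum of affine functions. Hence $\psi$ is differentiable and $\psi'(q_k)+M_{kk}q_k$ is nondecreasing. By the envelope theorem, $\psi'(x_k)=c_k+\mu_k$.

For $\epsilon>0$, firm $k$ sells $x_k+\epsilon$ by charging $\psi'(x_k+\epsilon)\ge c_k+\mu_k-M_{kk}\epsilon$. Equilibrium therefore requires
$$(\mu_k-M_{kk}\epsilon)(x_k+\epsilon)\le\mu_kx_k .$$
Letting $\epsilon\to0$ proves the claim.

Let $D$ be diagonal, with $D_{kk}=\mu_k/x_k$ if $x_k>0$ and $D_{kk}=0$ otherwise. Then $0\le D_{kk}\le M_{kk}$ and $\alpha\le(M+D)x$. Moreover, $\Pi^B=x^TDx$ and $V^B=\frac12\|x\|_M^2$.

At a Cournot equilibrium $y\ge0$, complementary slackness gives $\Pi^C=y^TD^Cy$. Thus
$$2V^C+\Pi^C=y^T\alpha\le y^TMx+y^TDx .$$
The last inequality of (A.9) now applies with $D$ in place of $D^B$. This proves (6), and the bound follows as in Appendix A.7. ∎

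## References

Amir, R. and Jin, J. Y. (2001). Cournot and Bertrand equilibria compared: substitutability, complementarity and concavity. *International Journal of Industrial Organization*, 19, 303–317.

Chang, M. C., Lin, Y.-C. and Lin, C. F. (2012). Comparing Cournot duopoly and monopoly with asymmetric differentiated goods. *Hitotsubashi Journal of Economics*, 53(2).

Chang, M. C. and Peng, H.-P. (2012). Cournot and Bertrand equilibria compared: a critical review and an extension from the output-structure viewpoint. *Japanese Economic Review*, 63.

Farahat, A. and Perakis, G. (2011). A comparison of Bertrand and Cournot profits in oligopolies with differentiated products. *Operations Research*, 59, 507–513.

Häckner, J. (2000). A note on price and quantity competition in differentiated oligopolies. *Journal of Economic Theory*, 93, 233–239.

Hsu, J. and Wang, X. H. (2005). On welfare under Cournot and Bertrand competition in differentiated oligopolies. *Review of Industrial Organization*, 27, 185–191.

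Jin, J. Y. (1997). Comparing Cournot and Bertrand equilibria revisited. WZB Discussion Paper FS IV 97-4.

Lahiri, S. and Ono, Y. (1988). Helping minor firms reduces welfare. *Economic Journal*, 98, 1199–1202.

Li, C. and Zhou, J. (2025). Price regulation and network spillovers. arXiv:2508.17301, version of January 2026.

Pellegrino, B. (2025). Product differentiation and oligopoly: a network approach. *American Economic Review*, 115.

Qiu, L. D. (1997). On the dynamic efficiency of Bertrand and Cournot equilibria. *Journal of Economic Theory*, 75, 213–229.

Singh, N. and Vives, X. (1984). Price and quantity competition in a differentiated duopoly. *RAND Journal of Economics*, 15, 546–554.

Sonnenschein, H. (1968). The dual of duopoly is complementary monopoly: or, two of Cournot's theories are one. *Journal of Political Economy*, 76, 316–318.

Vives, X. (1985). On the efficiency of Bertrand and Cournot equilibria with product differentiation. *Journal of Economic Theory*, 36, 166–175.
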